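\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode, hidelinks]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}

\title{A short proof that extremal point-line arrangements are rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\providecommand{\RR}{\mathbb{R}}
\providecommand{\CC}{\mathbb{C}}
\providecommand{\cK}{\mathcal{K}}

\crefname{equation}{}{}

\begin{document}

\maketitle

\begin{abstract}
Currier, Solymosi and Yu proved that if $n$ points and $m$ lines have at least $\Delta n^{2/3}m^{2/3}$ incidences, in the nontrivial range of the Szemer\'edi--Trotter theorem, then the collinearities leave a positive fraction of the points with only $O_\Delta(1)$ degrees of freedom. This note gives a short proof, which also makes the number of degrees of freedom independent of $\Delta$. Apart from linear algebra, it uses only the Szemer\'edi--Trotter theorem, the Borsuk--Ulam theorem, and the tangent space bound for the dimension of a variety.
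\end{abstract}

\section{Introduction}

For finite sets $P$ of points and $L$ of lines in $\RR^2$, write $I(P,L)$ for the set of \emph{incidences}, that is, of pairs $(p,\ell)\in P\times L$ with $p\in\ell$. Its size is controlled by the following theorem.

\begin{theorem}[Szemer\'edi--Trotter \cite{ST}]\label{thm:szt}
There is an absolute constant $K\geq 1$ such that all such $P$ and $L$ satisfy
\[|I(P,L)|\leq K\left(|P|^{2/3}|L|^{2/3}+|P|+|L|\right).\]
\end{theorem}

The first term is attained by integer grids, and also by grids built from number fields \cite{Currier,GuthSilier}. It is a basic problem to describe all the arrangements that attain it up to a constant factor. Katz and Silier \cite{KatzSilier} studied the cell decompositions of such arrangements. Currier, Solymosi and Yu \cite{CSY} then showed that a large part of any such arrangement has few deformations. They measured this as follows, adapting a definition of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}.

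\begin{definition}
Let $T$ be the set of triples of points of $P$ that lie on a common line of $L$. Let $\cK_T\subseteq(\CC^2)^P$ be the variety of all placements of the points of $P$ in $\CC^2$ that keep every triple of $T$ collinear. The pair $(P,L)$ is \emph{$r$-rigid} if every irreducible component of $\cK_T$ containing the given placement $P$ has dimension at most $r$.
\end{definition}

We prove the main theorem of \cite{CSY} in a slightly stronger form.\footnote{Here and below, $A\gtrsim B$ means that $A\geq cB$ for an absolute constant $c>0$.}

\begin{theorem}\label{thm:main}
Given $\Delta>0$, there is $C_1=C_1(\Delta)\geq1$ with the following property. Suppose that a set $P$ of $n$ points and a set $L$ of $m$ lines in $\RR^2$ satisfy
\[m\leq n^2/C_1,\qquad n\leq m^2/C_1,\qquad |I(P,L)|\geq\Delta n^{2/3}m^{2/3}.\]
Then $(P',L)$ is $2^{29}$-rigid for some $P'\subseteq P$ with $|P'|\gtrsim\Delta^{24}n$.
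\end{theorem}

The statement in \cite{CSY} has $O_\Delta(1)$ in place of $2^{29}$ and $\Omega_\Delta(n)$ as the size of $P'$. We have not tried to optimize the constants.

The proof in \cite{CSY} cuts the plane into cells by polynomial partitioning, obtains rigidity inside the cells from the design matrix theorem of \cite{DGOS}, and propagates it from a few cells to the arrangement. The case $m<n$ is then treated by duality. Our proof needs none of these steps. The idea is to use the infinitesimal motions themselves to cut up the incidences. If there are many independent motions, they produce $2^s$ cells, of which each point and each line meets only $s+1$. For a suitably chosen subarrangement, this is impossible when $s=30$.

Several ingredients come from earlier work. Bounding rigidity through the Jacobian of the collinearity equations is the starting point of \cite{DGOS}. Repeated bisection is the Stone--Tukey ham sandwich argument \cite{StoneTukey}, iterated as by Guth and Katz \cite{GuthKatz}. Our subarrangement is a weighted version of Tomon's $\alpha$-maximal subgraphs \cite{Tomon}, which go back to Koml\'os and Szemer\'edi \cite{KS}. The count in Step 2 below resembles the distance bound for expander codes \cite{SS}, and also a step in Raz and Solymosi's work on rigid parts of bar frameworks \cite{RazSolymosi}.

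\section{Preliminaries}

Rotating the plane does not affect rigidity, so we assume throughout that no line of $L$ is vertical. Write $p=(x_p,y_p)$ for a point, and $a_\ell$ for the slope of a line $\ell$. We view a set $E\subseteq I(P,L)$ as the edge set of a bipartite graph, and write $V(E)\subseteq P\sqcup L$ for the set of endpoints of its edges.

\begin{definition}
Let $W(E)$ be the real vector space of functions $f:E\to\RR$ such that
\begin{itemize}
\item on the edges at each fixed line $\ell$, the value $f(p,\ell)$ is an affine function of $x_p$;
\item on the edges at each fixed point $p$, the value $f(p,\ell)$ is an affine function of $a_\ell$.
\end{itemize}
\end{definition}

The points on a line have distinct $x$-coordinates, and the lines through a point have distinct slopes. A nonzero affine function on $\RR$ has at most one root, and $s$ roots cut $\RR$ into at most $s+1$ intervals. Hence the following hold at every vertex.
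\begin{enumerate}
\item[(A)] If $f\in W(E)$ vanishes on two edges at the vertex, then it vanishes on all of them.
\item[(B)] If $f_1,\dots,f_s\in W(E)$, then $(f_1,\dots,f_s)$ takes at most $s+1$ sign patterns on those edges at the vertex where no $f_i$ vanishes.
\end{enumerate}

Our first proposition says that infinitesimal motions can be recorded as elements of $W(E)$. It uses a standard fact \cite[Chapter 2, \S1]{Shafarevich}: if some polynomials vanish on an irreducible affine variety $X$, then at any point of $X$, singular or not, the kernel of their Jacobian matrix has dimension at least $\dim X$.

\begin{proposition}\label{prop:linear}
Let $E\subseteq I(P,L)$ and $P'=P\cap V(E)$. If every point of $P'$ is in at least two edges of $E$, then $(P',L)$ is $(\dim W(E))$-rigid.
\end{proposition}

\begin{proof}
Each collinearity condition has the form $\det(\mathbf 1,\mathbf x,\mathbf y)=0$, where $\mathbf 1$ is the all-ones vector and the columns $\mathbf x,\mathbf y$ list the coordinates of the three points. Let $J$ be the Jacobian matrix of these equations at $P'$. Since $J$ is real, its real and complex kernels have the same dimension. It therefore suffices to embed its real kernel in $W(E)$.

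Given $(\xi_p,\eta_p)_{p\in P'}$ in the real kernel, define $f:E\to\RR$ by
\[f(p,\ell)=\eta_p-a_\ell\xi_p.\]
For fixed $p$, this is affine in $a_\ell$. Now fix $\ell$. For any three points of $P'\cap\ell$, the column $\mathbf y-a_\ell\mathbf x$ is a multiple of $\mathbf 1$, so the corresponding row of $J$ gives
\[0=\det(\mathbf 1,\boldsymbol\xi,\mathbf y)+\det(\mathbf 1,\mathbf x,\boldsymbol\eta)=\det(\mathbf 1,\mathbf x,\boldsymbol\eta-a_\ell\boldsymbol\xi).\]
As the $x_p$ with $p\in P'\cap\ell$ are distinct, $\eta_p-a_\ell\xi_p$ is an affine function of $x_p$ on this set. Thus $f\in W(E)$. Finally, if $f=0$, then each $p\in P'$ satisfies $\eta_p=a\xi_p$ for two different slopes $a$, and so $\xi_p=\eta_p=0$. The linear map $(\xi,\eta)\mapsto f$ is therefore injective.
\end{proof}

The other tool we need is a form of the ham sandwich theorem. We include its usual derivation from the following result.

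\begin{theorem}[{Borsuk--Ulam; see \cite[Theorem 2.1.1]{Matousek}}]\label{thm:bu}
If $k<r$, then every continuous odd map from the unit sphere of $\RR^r$ to $\RR^k$ has a zero.
\end{theorem}

The \emph{cells} of functions $f_1,\dots,f_s:E\to\RR$ are the $2^s$ sets
\[E_\sigma=\{e\in E:\sigma_if_i(e)>0\text{ for all }i\},\qquad\sigma\in\{-1,1\}^s.\]

\begin{proposition}\label{prop:partition}
Let $W$ be a vector space of real functions on a finite set $E$, with $\dim W>2^{s-1}$. Then there are nonzero $f_1,\dots,f_s\in W$ whose cells each have at most $2^{-s}|E|$ elements.
\end{proposition}

\begin{proof}
Suppose that $f_1,\dots,f_j$ have been chosen, where $0\leq j<s$. Let $F_1,\dots,F_k$ be their nonempty cells (just $E$ if $j=0$), so that $k\leq2^j<\dim W$. Send $f\in W$ to the list of its medians on $F_1,\dots,F_k$, where the median of an even number of values is the average of the middle two. This map is continuous and odd, so by \cref{thm:bu} it vanishes at some nonzero $f_{j+1}\in W$. This function is positive on at most half of each $F_i$, and negative on at most half. The largest cell size thus shrinks by a factor of at least two at each step.
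\end{proof}

\section{Proof of the Main Theorem}\label{sec:main-proof}

We first sketch the argument for $m=n$, when the density of a set of edges is proportional to its average degree.
\begin{itemize}
\item We choose a set $E$ of incidences that is dense for its size. Any subset retaining a fraction $\lambda$ of its density, with $\lambda$ not too small, must contain a fraction $\lambda^5$ of its edges. \cref{thm:szt} guarantees that $E$ is large.
\item By (A), the support of a nonzero function in $W(E)$ retains nearly all of the density. So it contains nearly all of the edges.
\item If $\dim W(E)$ is large, we cut $E$ into $2^s$ small cells. By (B), one of them retains a fraction $1/(2s+2)$ of the density. This forces $2^s\leq(2s+2)^5$, which fails for $s=30$.
\end{itemize}
The case of general $m$ and $n$ only requires giving points and lines different weights.

\begin{proof}[Proof of \cref{thm:main}]
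Put $M=n^{2/3}m^{2/3}$ and $N=\max(n,m)$. The first two hypotheses say that $N\leq C_1^{-1/3}M$, so we can make $M/N$ as large as we wish in terms of $\Delta$.

Give each point weight $1/n$ and each line weight $1/m$. Write $w(U)$ for the total weight of a set $U$ of vertices, and note that $|U|\leq Nw(U)$. For $F\subseteq I(P,L)$, write $w(F)=w(V(F))$. If $F$ is nonempty, define its \emph{density} to be
\[d(F)=|F|/w(F),\]
and call $F$ \emph{dense} if $d(F)\geq2KN$.

\paragraph{Step 1: Choose the subarrangement.}
If $F$ is dense, then $K|V(F)|\leq KNw(F)\leq|F|/2$. So \cref{thm:szt} gives
\begin{equation}\label{eq:st}
|F|\leq2K|P\cap V(F)|^{2/3}|L\cap V(F)|^{2/3}\leq2KMw(F)^{4/3}.
\end{equation}
Cubing and rearranging, we obtain
\begin{equation}\label{eq:density}
d(F)^4\leq(2KM)^3|F|.
\end{equation}

The full set $I=I(P,L)$ has $w(I)\leq2$ and $d(I)\geq\Delta M/2$, so it is dense when $C_1$ is large. Among all dense sets, choose $E$ to maximize $d(E)^5/|E|$, and let $P'=P\cap V(E)$. Comparing $E$ with $I$ and then using \cref{eq:density}, we have
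\[\frac{(\Delta M)^4}{2^5}\leq\frac{|I|^4}{w(I)^5}=\frac{d(I)^5}{|I|}\leq\frac{d(E)^5}{|E|}\leq(2KM)^3d(E).\]
Hence $d(E)\gtrsim\Delta^4M$. Now \cref{eq:density} gives $|E|\gtrsim\Delta^{16}M$, while \cref{eq:st} gives $|E|\leq2KM(|P'|/n)^{2/3}$. Therefore $|P'|\gtrsim\Delta^{24}n$, as required.

For $C_1$ large, the bound $d(E)\gtrsim\Delta^4M$ also gives $d(E)\geq300KN$. In particular, every subset of $E$ with density at least $d(E)/62$ is dense. By the choice of $E$, it follows that for nonempty $F\subseteq E$ and $\lambda\geq1/62$,
\begin{equation}\label{eq:key}
d(F)\geq\lambda\,d(E)\quad\Longrightarrow\quad|F|\geq\lambda^5|E|.
\end{equation}

\paragraph{Step 2: Show that nonzero functions in $W(E)$ rarely vanish.}
Taking $\lambda>1$ in \cref{eq:key} shows that no subset of $E$ has larger density than $E$. So for any $U\subseteq V(E)$, the number of edges of $E$ avoiding $U$ is at most $d(E)(w(E)-w(U))=|E|-d(E)w(U)$. In other words,
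\begin{equation}\label{eq:touch}
\text{at least $d(E)w(U)$ edges of $E$ have an endpoint in $U$.}
\end{equation}
In particular, each point of $P'$ is in at least $d(E)/N\geq2$ edges of $E$. By \cref{prop:linear}, it remains to prove that $\dim W(E)\leq2^{29}$.

Let $f\in W(E)$ be nonzero, let $F$ be the set of edges on which $f\neq0$, and let $U=V(F)$. By (A), each vertex of $U$ is in at most one edge of $E\setminus F$. Since $|U|\leq Nw(U)\leq d(E)w(U)/300$, we deduce from \cref{eq:touch} that
\[|F|\geq d(E)w(U)-|U|\geq\left(1-\tfrac1{300}\right)d(E)w(F).\]
Then \cref{eq:key} gives $|F|\geq(1-\frac1{300})^5|E|\geq(1-\frac1{60})|E|$. Thus $f$ vanishes on at most $|E|/60$ edges.

\paragraph{Step 3: Partition the incidences.}
Suppose that $\dim W(E)>2^{29}$. By \cref{prop:partition}, there are nonzero $f_1,\dots,f_{30}\in W(E)$ whose cells $E_\sigma$ each have at most $2^{-30}|E|$ edges. By Step 2, at most $30|E|/60$ edges lie in no cell. By (B), each vertex belongs to $V(E_\sigma)$ for at most $31$ values of $\sigma$. Hence
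\[\sum_\sigma|E_\sigma|\geq\frac{|E|}2\qquad\text{and}\qquad\sum_\sigma w(E_\sigma)\leq31w(E).\]
Some nonempty cell therefore has $d(E_\sigma)\geq d(E)/62$. For this cell, \cref{eq:key} gives
\[|E_\sigma|\geq62^{-5}|E|>64^{-5}|E|=2^{-30}|E|,\]
a contradiction. So $\dim W(E)\leq2^{29}$, and $(P',L)$ is $2^{29}$-rigid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Currier}
G.~Currier.
Sharp Szemer\'edi--Trotter constructions from arbitrary number fields.
\emph{Electron. J. Combin.}, 32(4):P4.28, 2025.

\bibitem{CSY}
G.~Currier, J.~Solymosi, and H.-H.~H. Yu.
On the structure of extremal point-line arrangements.
arXiv:2409.06115, 2024.

\bibitem{DGOS}
Z.~Dvir, A.~Garg, R.~Oliveira, and J.~Solymosi.
Rank bounds for design matrices with block entries and geometric applications.
\emph{Discrete Anal.}, 2018:5.

\bibitem{GuthKatz}
L.~Guth and N.~H. Katz.
On the Erd\H{o}s distinct distances problem in the plane.
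\emph{Ann. of Math.}, 181:155--190, 2015.

\bibitem{GuthSilier}
L.~Guth and O.~Silier.
Sharp Szemer\'edi--Trotter constructions in the plane.
\emph{Electron. J. Combin.}, 32(1):P1.9, 2025.

\bibitem{KatzSilier}
N.~Katz and O.~Silier.
Structure of cell decompositions in extremal Szemer\'edi--Trotter examples.
Preprint, 2023.

\bibitem{KS}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs II.
\emph{Combin. Probab. Comput.}, 5:79--90, 1996.

\bibitem{Matousek}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem{RazSolymosi}
O.~E. Raz and J.~Solymosi.
Dense graphs have rigid parts.
arXiv:1901.10631, 2019.

\bibitem{Shafarevich}
I.~R. Shafarevich.
\emph{Basic Algebraic Geometry 1}.
Springer, third edition, 2013.

\bibitem{SS}
M.~Sipser and D.~A. Spielman.
Expander codes.
\emph{IEEE Trans. Inform. Theory}, 42:1710--1722, 1996.

\bibitem{StoneTukey}
A.~H. Stone and J.~W. Tukey.
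Generalized ``sandwich'' theorems.
\emph{Duke Math. J.}, 9:356--359, 1942.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter.
Extremal problems in discrete geometry.
\emph{Combinatorica}, 3:381--392, 1983.

\bibitem{Tomon}
I.~Tomon.
Robust (rainbow) subdivisions and simplicial cycles.
\emph{Adv. Comb.}, 2024:1.

\end{thebibliography}

\end{document}
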